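\documentclass[aps,prd,10pt,twocolumn,floatfix,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ICC}{\mathcal{C}_{E1}}

\begin{document}

\title{The Migdal effect on the light cone:\\
exact relativistic amplitudes for atomic ionisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom whose nucleus is struck by a neutral particle can be ionised through the Migdal effect. Current predictions combine Dirac wavefunctions with a Galilean boost operator. We show that this omits a correction of the same order as the relativistic effects it retains, and we derive the amplitude that replaces it. For a Dirac electron in the retarded field of a suddenly kicked nucleus, the amplitude is an overlap integral on the future light cone of the kick. It is exact in the recoil velocity $v$, in $Z\alpha$ and in the electron energy, and it reduces to a two-dimensional integral over standard orbitals. For interacting electrons we obtain the complete operator through order $1/c^2$, without the dipole approximation. At order $v^2$ we show that the Migdal spectrum equals the nuclear bremsstrahlung spectrum times the $E1$ internal conversion coefficient, including relativistic and many-body effects. For $s$ electrons in a Coulomb field and slow recoils, the leading correction multiplies the Galilean probability by $1+2E_e/m_e$. This is an increase of 2--8\% for electron energies $E_e$ of 5--20\,keV.
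\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dark matter (DM) lighter than about a GeV gives nuclei too little energy to be seen in most detectors. The recoiling atom may nevertheless emit an observable electron. This is the Migdal effect~\cite{Migdal,Feinberg}, which is now widely used in searches for light DM~\cite{Ibe,Dolan}. Experiments with neutrons aim to test it by imaging electrons with energies above about 5\,keV~\cite{MIGDAL,MARVEL}. The interpretation of the first reported events is under debate~\cite{Cox26,Esposito}, and the calculations in that debate are compared at the level of a few per cent.

The standard theory starts from the amplitude
\begin{equation}\label{eq:gal}
M^{\rm G}_{fi}=\langle\Psi_f|e^{-im\bm v\cdot\bm X}|\Psi_i\rangle ,\qquad \bm X=\sum_{k=1}^N\bm r_k ,
\end{equation}
where $m\equiv m_e$, $\bm v$ is the recoil velocity, $\Psi_{i,f}$ are $N$-electron states of the atom at rest, and $\hbar=c=1$. Ibe et al.~\cite{Ibe} evaluated Eq.~\eqref{eq:gal} to first order in $v$ with Dirac orbitals. Cox, Dolan, McCabe and Quiney~\cite{Cox22} evaluated it to all orders in $v$ with Dirac-Hartree-Fock (DHF) orbitals, building on Ref.~\cite{Talman}, and introduced the semi-inclusive probability needed for fast neutrons. Other work has related its dipole limit to photoabsorption~\cite{Liu}, treated hydrogen beyond that limit~\cite{Cox26,Li}, added a molecular correction~\cite{Esposito}, and studied collisions of finite duration~\cite{Nellen}.\footnote{Ref.~\cite{Esposito} mentions using a Lorentz boost in place of the Galilean one of Ref.~\cite{Cox26}. We understand this to be the transformation of the spectrum to the laboratory frame, since its method otherwise follows Ref.~\cite{Cox26}.}

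Equation~\eqref{eq:gal} is usually taken to hold up to corrections of order $m_e/m_{\rm N}$, where $m_{\rm N}$ is the nuclear mass~\cite{Cox22}. That is correct in non-relativistic quantum mechanics. With Dirac electrons it is not, however slowly the nucleus moves. A Lorentz boost couples to energy rather than rest mass, a moving nucleus has a magnetic field, and the change in its field travels at the speed of light. The resulting error is of order $E_e/m$, where $E_e$ is the kinetic energy of the emitted electron.

We have three main results. The first is the exact amplitude for a Dirac electron in the full retarded field of the kicked nucleus, Eq.~\eqref{eq:main}. It replaces the single-electron matrix element in the exclusive and semi-inclusive probabilities of Ref.~\cite{Cox22}. The second is the correction to Eq.~\eqref{eq:gal} for interacting electrons, Eq.~\eqref{eq:dM}. It is complete at order $1/c^2$ and holds to all orders in $v/\alpha$. The third is an identity between the Migdal spectrum at order $v^2$ and the $E1$ internal conversion coefficient, Eq.~\eqref{eq:icc}. It is the relativistic completion of the photoabsorption relation of Ref.~\cite{Liu}.

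Several ingredients come from elsewhere. Wavefunctions defined on a light cone were studied in Refs.~\cite{Derrick,Hafner}, and the classical field of a recoiling charge was constructed by matching on the cone in Ref.~\cite{Barrabes}. Baltz~\cite{Baltz} solved the Dirac equation across the planar shock of an ultrarelativistic ion. The boost generator at order $1/c^2$ is due to Refs.~\cite{Close,Krajcik}. Recoil terms with relativistic electrons were treated perturbatively for ion collisions and $\alpha$ decay~\cite{Amundsen,Anholt}, and the analogy between the Migdal effect and bremsstrahlung appears in non-relativistic work on solids~\cite{Knapen,Liang}. To our knowledge, the three results above have not been given before.

Section~\ref{sec:general} derives the general formulae. Section~\ref{sec:examples} evaluates them in closed form for the Coulomb field and checks them against each other. Section~\ref{sec:pheno} discusses DM and neutron experiments, and Section~\ref{sec:conc} concludes. The appendices supply the remaining algebra. All results are analytic.

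\section{Migdal amplitude: general results}
\label{sec:general}

We treat the nucleus as a classical point charge that is at rest at the origin for $t<0$ and moves with velocity $\bm v$ for $t>0$. As in Eq.~\eqref{eq:gal}, we therefore neglect $m_e/m_{\rm N}$ and the duration of the collision. We write $\bm v=v\bm e$ with $\bm e$ along $z$, $v=\tanh\eta$, $\gamma=\cosh\eta$ and $\bm n=\bm r/r$. The Dirac matrices are $\al$ and $\beta$, and $\alpha$ is the fine-structure constant.

\subsection{Exact single-electron amplitude}
\label{sec:exact}

Let $u^\mu=(1,\bm 0)$ and $u'^\mu=\gamma(1,\bm v)$, and let $V(r)=-Z\alpha/r$. A nucleus moving uniformly through the origin with four-velocity $w$ gives the electron the potential
\begin{equation}
\cA_w^\mu(x)=w^\mu\,V\!\left(\sqrt{(w\cdot x)^2-x^2}\right).
\end{equation}
The retarded point of an event lies after the kick precisely when the event is inside the future light cone of the kick. The Li\'enard-Wiechert potential is therefore~\cite{Hnizdo}
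\begin{equation}\label{eq:LW}
\cA^\mu=\theta(r-t)\,\cA^\mu_u+\theta(t-r)\,\cA^\mu_{u'} .
\end{equation}
This includes the radiation emitted by the kick. The field strength has a delta function on the cone, but the potential has only a finite jump.

Let $\psi_a(\bm r)$ be the eigenfunctions of $H_D=\al\cdot\bm p+\beta m+V$ that are regular at the nucleus, with total energies $E_a$. The electron starts in a bound orbital $a$ and evolves in the potential~\eqref{eq:LW}. The amplitude to find it at late times in orbital $b$ of the moving atom is
\begin{multline}\label{eq:main}
M_{ba}=\int d^3r\;\psi_b^\dagger(\bm r)\,(1-\al\cdot\bm n)\,e^{-\eta\al\cdot\bm e/2}\,\psi_a(\tilde{\bm r})\\
\times\exp\!\big[i(E_br-E_a\tilde r)\big],
\end{multline}
where
\begin{equation}\label{eq:rt}
\begin{aligned}
\tilde{\bm r}&=\bm r+\big[(\gamma-1)\,\bm e\cdot\bm r+\gamma vr\big]\bm e ,\\
\tilde r&=Dr,\qquad D=\gamma(1+\bm v\cdot\bm n).
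\end{aligned}
\end{equation}
No expansion in $v$, $Z\alpha$ or $E_b-E_a$ has been made.

To derive Eq.~\eqref{eq:main} we work in the final rest frame of the nucleus. The cone is still $t=r$ in this frame, and inside it the Hamiltonian is exactly $H_D$. There are three steps.

First, the past of a point outside the cone contains no point inside it. By causality the solution $\Psi$ outside the cone is therefore the undisturbed initial state,
\begin{equation}\label{eq:out}
\Psi(t,\bm r)=e^{-\eta\al\cdot\bm e/2}\,\psi_a(\bm r_{\rm lab})\,e^{-iE_at_{\rm lab}},\quad t<r .
\end{equation}
Here $t_{\rm lab}=\gamma(t+vz)$ and $z_{\rm lab}=\gamma(z+vt)$. On the cone, $\bm r_{\rm lab}=\tilde{\bm r}$ and $t_{\rm lab}=\tilde r$.

Second, in the coordinates $\tau=t-r$ and $\bm r$ the Dirac equation reads
\begin{equation}
(1-\al\cdot\bm n)\,i\partial_\tau\Psi=\big[\al\cdot(\bm p-\bm\cA)+\beta m+\cA^0\big]\Psi ,
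\end{equation}
where $\bm p$ now acts at fixed $\tau$. The right-hand side contains no $\tau$ derivative and no $\delta(\tau)$. Integrating across $\tau=0$ shows that $(1-\al\cdot\bm n)\Psi$ is continuous on the cone. The other two spinor components may jump, but they will not be needed.

Third, $\Psi$ and $\psi_be^{-iE_bt}$ obey the same equation inside the cone, so their transition current is conserved there. Regular solutions carry no flux into the nucleus. Gauss's theorem in the region $r<t<T$ gives
\begin{multline}\label{eq:gauss}
e^{iE_bT}\!\int_{r<T}\!d^3r\,\psi_b^\dagger\Psi(T,\bm r)\\
=\int_{r<T}\!d^3r\,e^{iE_br}\,\psi_b^\dagger(1-\al\cdot\bm n)\Psi(r,\bm r).
\end{multline}
The right-hand side contains only the continuous components, so we may insert Eq.~\eqref{eq:out}. The part of $\Psi(T,\bm r)$ with $r>T$ is the tail of a bound state centred at distance $vT<T$, and is exponentially small in $T$. As $T\to\infty$ the left-hand side therefore becomes the transition amplitude, and we obtain Eq.~\eqref{eq:main}.

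The same tail bounds $(i\partial_t-H_D)\Psi$ at late times. Hence $e^{iH_DT}\Psi(T)$ converges in norm, and
\begin{equation}
\sum_bM_{ba}^*M_{ba'}=\delta_{aa'},
\end{equation}
where the sum runs over the whole spectrum of $H_D$. In the non-relativistic limit, $E_{a,b}\to m$ and $\tilde r-r\to\bm v\cdot\bm r$, and Eq.~\eqref{eq:main} reduces to Eq.~\eqref{eq:gal}. The usual Migdal phase is thus the Doppler shift of the rest-mass oscillation along the cone.

\subsection{Exclusive and semi-inclusive probabilities}
\label{sec:prob}

We write the orbitals as $\psi_a=r^{-1}(P_a\chi_{\kappa_am_a},\,iQ_a\chi_{-\kappa_am_a})$, as in Ref.~\cite{Cox22}, and define
\begin{equation}
F_a(r)=\big[P_a(r)+iQ_a(r)\big]e^{-iE_ar}.
\end{equation}
With $C=\cosh(\eta/2)$, $S=\sinh(\eta/2)$ and $\tilde{\bm n}=\tilde{\bm r}/\tilde r$, Appendix~\ref{app:radial} reduces Eq.~\eqref{eq:main} to
\begin{multline}\label{eq:radial}
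M_{ba}=\int\!d\Omega\;\chi^\dagger_{\kappa_bm_b}(\bm n)\big[C+S\,\sg\!\cdot\!\bm n\;\sg\!\cdot\!\bm e\big]\chi_{\kappa_am_a}(\tilde{\bm n})\\
\times\frac1D\int_0^\infty\!dr\,F_b^*(r)\,F_a(Dr).
\end{multline}
The azimuthal integral sets $m_b=m_a$. Two integrals remain, over the same radial functions that enter existing calculations.

For independent electrons a Slater determinant evolves orbital by orbital, so the many-electron formulae of Refs.~\cite{Talman,Cox22} carry over. The exclusive probability is $|\det M|^2$, with rows and columns restricted to the final and initial orbitals. The mean number of electrons emitted per unit energy in the nuclear frame is
\begin{equation}\label{eq:semi}
\frac{dp_v}{dE_e}=\sum_{a\,\rm occupied}\;\sum_{\kappa_b,m_b}|M_{ba}|^2 ,
\end{equation}
for energy-normalised continuum orbitals. When two hard electrons are rare, this is the semi-inclusive probability. As in Ref.~\cite{Cox22} we omit channels containing a positron, which require an energy transfer of about $2m$.

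The derivation of Eq.~\eqref{eq:main} did not use the form of $V$. It applies to any local screened potential, such as that of Ref.~\cite{Ibe}, if the screening field is also switched on the cone. This is a model assumption, the relativistic counterpart of using frozen orbitals. It does not cover non-local exchange or correlation, to which we now turn.

\subsection{Interacting electrons}
\label{sec:interacting}

We expand in $1/c$, that is, in $\alpha$ at fixed $Z$ and $v/\alpha$. Let $\Psi_{i,f}$ be eigenstates of the no-pair Dirac-Coulomb-Breit Hamiltonian, and set $h_k=\al_k\cdot\bm p_k+\beta_km$, $V_k=V(r_k)$ and $U_{jk}=\alpha/r_{jk}$. Appendix~\ref{app:breit} shows that
\begin{equation}\label{eq:expK}
M_{fi}=\langle\Psi_f|e^{-i\eta\,\bm e\cdot\bm K}|\Psi_i\rangle+\cO(\alpha^3),
\end{equation}
where logarithms in the remainder are ignored and
\begin{equation}\label{eq:K}
\bm K=\frac12\sum_k\Big[\{\bm r_k,h_k\}+\bm r_kV_k\Big]+\frac12\sum_{j<k}(\bm r_j+\bm r_k)U_{jk},
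\end{equation}
projected onto positive energies. The centre of mass in Eq.~\eqref{eq:gal} has become the centre of energy. Each Coulomb energy sits midway between its two charges, one of which may be the nucleus.

It is useful to express this as a correction to existing results. If $M^{\rm G}$ is Eq.~\eqref{eq:gal} evaluated with Dirac spinors, then $M=M^{\rm G}+\delta M+\cO(\alpha^3)$, with
\begin{multline}\label{eq:dM}
\delta M_{fi}=\Big\langle\Psi_f\Big|e^{-im\bm v\cdot\bm X/2}\Big[\frac{Nv^2}{8}-i\bm v\cdot\delta\bm K\\
-\frac{3i}{8}mv^2\,\bm v\cdot\bm X\Big]e^{-im\bm v\cdot\bm X/2}\Big|\Psi_i\Big\rangle .
\end{multline}
Here $\delta\bm K$ is Eq.~\eqref{eq:K} with $h_k$ replaced by $p_k^2/2m$. Since $\delta M$ is already of order $\alpha^2$, non-relativistic wavefunctions suffice to evaluate it. The first term restores the probability $Nv^2/4$ that the Galilean operator sends into negative-energy states. The term $\bm v\cdot\delta\bm K$ is linear in $v$, so its relative size stays finite for arbitrarily slow recoils.

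\subsection{Dipole order and internal conversion}
\label{sec:icc}

At first order in $v$, the right-hand side of Eq.~\eqref{eq:out}, continued into the cone, solves the Dirac equation with Hamiltonian $H_D+t\,\bm v\cdot\nabla V+\al\cdot\bm v\,V$. Gauss's theorem, with a convergence factor $e^{-0^+t}$, then turns Eq.~\eqref{eq:main} into an integral over the interior. For $\omega=E_b-E_a>0$,
\begin{align}
M^{(1)}_{ba}&=i\!\int\!d^3r\!\int_r^\infty\!dt\,e^{i\omega t}\,\psi_b^\dagger\big(t\,\bm v\cdot\nabla V+\al\cdot\bm v\,V\big)\psi_a\notag\\
&=Z\alpha\,\langle b|\,h_1^{(1)}(\omega r)\,\bm v\cdot\bm n+ih_0^{(1)}(\omega r)\,\al\cdot\bm v\,|a\rangle ,\label{eq:hankel}
\end{align}
where $h^{(1)}_l$ are spherical Hankel functions. This is the operator for $E1$ internal conversion of a nuclear transition.

The connection does not depend on the independent-electron picture. To first order in $v$, the charge and current of the kicked nucleus differ from those of a static nucleus by a point dipole
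\begin{equation}
\bm d(t)=Ze\,\bm v\,t\,\theta(t),\qquad \tilde{\bm d}(\omega)=-Ze\,\bm v/\omega^2,
\end{equation}
where $e^2=\alpha$. At late times the linear response of the atom has two parts. The forced part is the ground state carried along with the nucleus. The remainder consists of free oscillations, with amplitudes $-i\bm T_f\cdot\tilde{\bm d}(\omega_f)$ for states of excitation energy $\omega_f$. The vectors $\bm T_f$ contain all the atomic physics and do not depend on the time profile of $\bm d$. Thus
\begin{equation}
\frac{dp_v}{d\omega}=\sum_f|\bm T_f\cdot\tilde{\bm d}(\omega)|^2\,\delta(\omega-\omega_f).
\end{equation}

An $E1$ transition of a point nucleus, with moment $\bm d_{\rm N}$ and energy $\omega$, couples to the atom through the same vectors. Its conversion rate is $2\pi\sum_f|\bm T_f\cdot\bm d_{\rm N}|^2\delta(\omega-\omega_f)$. The conversion coefficient $\ICC(\omega)$ is this rate divided by the photon rate of the bare nucleus, $\frac43\omega^3|\bm d_{\rm N}|^2$. Averaging over the orientation of the atom and eliminating $\bm T_f$, we find
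\begin{equation}\label{eq:icc}
\frac{dp_v}{d\omega}=\frac{2\alpha Z^2v^2}{3\pi\omega}\;\ICC(\omega)+\cO(v^4).
\end{equation}
The prefactor is the bremsstrahlung spectrum of the kicked nucleus. The identity holds for each subshell and for their sum, with retardation, exchange and correlation included. For a general prescribed trajectory, $v^2$ is replaced by $|\int dt\,e^{i\omega t}\dot{\bm v}|^2$.

In the non-relativistic limit the dipole term of Eq.~\eqref{eq:gal} gives $\ICC=\sigma_\gamma/(Z^2\sigma_{\rm T})$, where $\sigma_\gamma$ and $\sigma_{\rm T}$ are the photoabsorption and Thomson cross-sections. Equation~\eqref{eq:icc} then becomes the relation of Ref.~\cite{Liu}. That relation requires $\omega r\ll1$, whereas Eq.~\eqref{eq:icc} does not.

\section{Migdal amplitude: closed forms and illustrative examples}
\label{sec:examples}

In this section $V$ is the pure Coulomb potential. We write $\lambda_0=mZ\alpha$, $g=\sqrt{1-Z^2\alpha^2}$ and $\varepsilon_a=E_a-m$.

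\subsection{Ground-state survival}

For the $1s$ orbital, the radial integral in Eq.~\eqref{eq:radial} is elementary (Appendix~\ref{app:radial}). The exact amplitude to remain in the ground state is
\begin{equation}\label{eq:surv}
M_{1s,1s}=\frac12\int_{-1}^1dw\;\frac{(C^2-S^2w^2)^{g-1}}{\big[C+igSw/(Z\alpha)\big]^{2g+1}} .
\end{equation}
The Galilean operator gives $\frac12\int_{-1}^1 dw\,(1+i\xi w)^{-2g-1}$, with $\xi=v/(2Z\alpha)$. Both tend to the familiar $M_0=(1+\xi^2)^{-2}$. Using $C\simeq1+v^2/8$ and $S/C\simeq\frac v2(1+v^2/4)$, their difference at order $\alpha^2$ is
\begin{equation}\label{eq:survdiff}
\delta M_{1s,1s}=-\frac{3v^2}{8}M_0+\Big(\frac{v^2}{4}-\frac{Z^2\alpha^2}{2}\Big)\xi\frac{dM_0}{d\xi}.
\end{equation}

\subsection{$K$-shell transitions at arbitrary recoil velocity}

Equation~\eqref{eq:dM} can be evaluated for a $1s$ electron and any final state $b$. Define
\begin{equation}
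I(q,\lambda)=\Big(\frac{\lambda_0^3}{\pi}\Big)^{1/2}\!\int\frac{d^3r}{r}\,\phi_b^*(\bm r)\,e^{-iqz-\lambda r},
\end{equation}
where $\phi_b$ is the Schr\"odinger wavefunction. The non-relativistic amplitude is $-\partial_\lambda I$ at $q=mv$ and $\lambda=\lambda_0$. At the same point (Appendix~\ref{app:coulomb}),
\begin{multline}\label{eq:Kshell}
\delta M_{b,1s}=\Big[-\frac{3v^2}{8}\partial_\lambda-\frac{v^2-Z^2\alpha^2}{2}\,q\,\partial_q\partial_\lambda\\
+Z\alpha v\,\partial_q+\frac{\lambda_0v^2}{2}\partial_q^2\Big]I .
\end{multline}
For an incoming-wave state of momentum $\bm k$, normalised to $(2\pi)^3\delta^3(\bm k-\bm k')$, Nordsieck's integral~\cite{Nordsieck} gives
\begin{equation}
I=4\sqrt{\pi\lambda_0^3}\;e^{\pi\nu/2}\,\Gamma(1-i\nu)\,
\frac{[(\bm k+q\bm e)^2+\lambda^2]^{i\nu-1}}{[q^2+(\lambda-ik)^2]^{i\nu}},
\end{equation}
with $\nu=\lambda_0/k$ held fixed in the derivatives. The correction to a Galilean ionisation amplitude is therefore known in closed form for every $v/\alpha$.

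For $b=1s$ we have $I=4\lambda_0^3/[(\lambda+\lambda_0)^2+q^2]$. The last two terms of Eq.~\eqref{eq:Kshell} are then $-\frac12v^2M_0$ and $-\frac14v^2(M_0+\xi\,dM_0/d\xi)$, and the total is exactly Eq.~\eqref{eq:survdiff}. The light-cone formula was derived in Lorenz gauge and Eq.~\eqref{eq:dM} independently in Coulomb gauge, so this checks both to all orders in $v/\alpha$.

\subsection{Slow recoils}

At first order in $v$ the correction is multiplicative for every shell. Conservation of the Runge-Lenz vector gives (Appendix~\ref{app:coulomb})
\begin{equation}\label{eq:factor}
\frac{M_{ba}}{M^{\rm G}_{ba}}=1+\frac{\varepsilon_a+\varepsilon_b}{2m}
+\frac{\omega}{4m}\big[l_b(l_b+1)-l_a(l_a+1)\big]
\end{equation}
through order $\alpha^2$, where $l_{a,b}$ are the orbital angular momenta. For an initial $s$ orbital the binding energy cancels, and
\begin{equation}\label{eq:sfactor}
\frac{dp_v/dE_e}{dp^{\rm G}_v/dE_e}=1+\frac{2E_e}{m}.
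\end{equation}
To this order the correction is independent of $Z$ and vanishes at threshold.

\subsection{Weak binding}

At lowest order in $Z\alpha$ the spectrum can be found for any $v$ and any electron energy. Let $\bm p$ and $\omega$ be the laboratory momentum and kinetic energy of the electron, and $\rho(0)$ the initial electron density at the nucleus. Away from the binary-encounter peak at $\omega=\bm v\cdot\bm p$, Appendix~\ref{app:born} gives
\begin{equation}\label{eq:born}
\frac{d^2p_v}{d\omega\,d\Omega}=\frac{(Z\alpha)^2\rho(0)\,p}{4\pi m^2\omega^4}\;
\frac{(2m-\omega)(\bm v\cdot\bm p)^2+v^2\omega^3}{(\omega-\bm v\cdot\bm p)^2}.
\end{equation}
Its non-relativistic limit agrees with the small-$Z$ limit of the hydrogenic spectrum in Ref.~\cite{Cox26}. For small $v$ and a filled $K$ shell, $\rho(0)=2\lambda_0^3/\pi$, integration over angles gives Eq.~\eqref{eq:icc} with
\begin{equation}
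\ICC=2Z^3\alpha^4\,\frac m\omega\Big(1+\frac{2m^2}{\omega^2}\Big)\Big(1+\frac{2m}{\omega}\Big)^{1/2}.
\end{equation}
This is the conversion coefficient of Dancoff and Morrison~\cite{Dancoff}.

In the same limit, the comparison with the Galilean operator acting on Dirac states can be made at all energies:
\begin{equation}\label{eq:bornratio}
\frac{dp_v/dE_e}{dp^{\rm G}_v/dE_e}=\Big(1+\frac{E_e}{2m}\Big)^4 .
\end{equation}
Its expansion reproduces Eq.~\eqref{eq:sfactor}. Table~\ref{tab:ratio} lists both ratios.

\begin{table}[t]
\caption{Ratio of the correct $s$-shell ionisation probability to the Galilean one, for slow recoils in a Coulomb field. Both are defined with Dirac wavefunctions.}
\label{tab:ratio}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$E_e$ (keV) & 1 & 5 & 10 & 20 & 50 & 100\\ \hline
Eq.~\eqref{eq:sfactor} & 1.004 & 1.020 & 1.039 & 1.078 & 1.20 & 1.39\\
Eq.~\eqref{eq:bornratio} & 1.004 & 1.020 & 1.040 & 1.081 & 1.21 & 1.45
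\end{tabular}
\end{ruledtabular}
\end{table}

\section{Implications for experiments}
\label{sec:pheno}

\subsection{Dark matter}

Recoils from light DM have $v\ll\alpha$, so Eq.~\eqref{eq:icc} applies. The Migdal probability is then fixed by a quantity long studied in nuclear spectroscopy. Conversion coefficients are known analytically for every shell of a Coulomb field~\cite{OConnell} and are tabulated for screened atoms~\cite{Hager,BrIcc}. Within their energy range these tables give Migdal spectra with full retardation, although they retain the errors of their own mean-field models.

Equation~\eqref{eq:factor} indicates corrections of order $\omega/m$, about one per cent for energy deposits of a few keV. We therefore expect published DM limits to be essentially unchanged.

\subsection{Neutron scattering}

Imaging experiments select hard electrons, which come mostly from the $1s$ orbital~\cite{Cox22}. For carbon, oxygen and fluorine, Eq.~\eqref{eq:sfactor} should be a good guide. Screening shifts the local kinetic energy by a few hundred eV, which we estimate changes the ratio by about $10^{-3}$. Corrections from the finite recoil velocity are of order $v^2\lesssim10^{-3}$. Both are included in Eq.~\eqref{eq:dM}, which we have not evaluated for these atoms.

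On this estimate, the hard-electron probabilities of Ref.~\cite{Cox22} should be raised by 2\% at 5\,keV, 4\% at 10\,keV and 8\% at 20\,keV. For comparison, its two codes agree within 2\% on single transitions in neon. Ref.~\cite{Esposito} finds that non-local exchange changes the $1s$ probability by at most 2\%, and that molecular binding changes the total MARVEL signal by 4\%. The correction derived here is of the same size, and should be included whenever those effects are.

Carbon and oxygen supply most of the predicted MARVEL signal in its 5--10\,keV window. Raising their contribution by 2--4\% cannot remove the order-of-magnitude discrepancy found in Refs.~\cite{Cox26,Esposito}. Proton recoils reach $v\simeq10\alpha$, and for them Eq.~\eqref{eq:Kshell} should be used in place of Eq.~\eqref{eq:sfactor}.

\section{Conclusions}
\label{sec:conc}

The field of a suddenly kicked nucleus changes only on a light cone, and that cone is the same in the initial and final rest frames. We have used this to obtain the Migdal amplitude for a Dirac electron exactly. For interacting electrons we have found the full correction at order $1/c^2$ for arbitrary $v/\alpha$, and an identity with $E1$ internal conversion at order $v^2$. The three results agree in the limits where we have compared them. They show that the Galilean operator underestimates hard $s$-electron emission by $2E_e/m$ at leading order, an error that better wavefunctions cannot remove.

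Some work remains. We have not produced new tables for screened atoms, although Eqs.~\eqref{eq:radial} and~\eqref{eq:dM} need only wavefunctions that are already available. Our many-electron result at finite $v/\alpha$ is an expansion in $1/c$, with the usual formal power counting for its remainder. Molecular binding and the duration of the nuclear collision~\cite{Nellen} are separate corrections and must be added where they matter.

\appendix

\section{Reduction to radial integrals}
\label{app:radial}

For a spinor with upper and lower components $\psi^+$ and $\psi^-$, define $\zeta=\psi^+-\sg\cdot\bm n\,\psi^-$. Then
\begin{equation}
\psi_b^\dagger(1-\al\cdot\bm n)\psi=\zeta_b^\dagger\zeta .
\end{equation}
Since $\sg\cdot\bm n\,\chi_{\kappa m}=-\chi_{-\kappa m}$, a stationary orbital has $\zeta_ae^{-iE_ar}=F_a(r)\chi_{\kappa_am_a}(\bm n)/r$.

For the boosted spinor $(C-S\al\cdot\bm e)\psi_a(\tilde{\bm r})$ we find
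\begin{equation}
\zeta=R\,\psi_a^+(\tilde{\bm r})-(C\sg\cdot\bm n+S\sg\cdot\bm e)\,\psi_a^-(\tilde{\bm r}),
\end{equation}
where $R=C+S\,\sg\cdot\bm n\,\sg\cdot\bm e$. Direct multiplication gives $R^\dagger R=D$ and
\begin{align}
R^\dagger(C\sg\cdot\bm n+S\sg\cdot\bm e)
&=\sg\cdot\big[\bm n+(2CS+2S^2\bm n\cdot\bm e)\bm e\big]\notag\\
&=D\,\sg\cdot\tilde{\bm n},
\end{align}
where we used $2CS=\gamma v$ and $2S^2=\gamma-1$. Hence $C\sg\cdot\bm n+S\sg\cdot\bm e=R\,\sg\cdot\tilde{\bm n}$, and $\zeta=R\,\zeta_a(\tilde{\bm r})$. Substitution in Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:radial}.

For the Coulomb ground state, $F=\mathcal Nr^ge^{-(\lambda_0+img)r}$ with $|\mathcal N|^2=(2\lambda_0)^{2g+1}/\Gamma(2g+1)$, and $\chi$ is constant. With $y=\bm n\cdot\bm e$, Eq.~\eqref{eq:radial} becomes
\begin{equation}
M_{1s,1s}=\frac12\int_{-1}^1\!dy\,\frac{(C+Sy)\,D^{g-1}}{\big[\frac{D+1}{2}+\frac{ig}{Z\alpha}\frac{D-1}{2}\big]^{2g+1}} .
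\end{equation}
Set $D=(C+Sw)/(C-Sw)$. Then $dy=dw/(C-Sw)^2$ and $C+Sy=1/(C-Sw)$, which gives Eq.~\eqref{eq:surv}.

\section{Boosting an interacting atom}
\label{app:breit}

We count $p\sim m\alpha$, $r\sim1/(m\alpha)$ and $v\sim\alpha$. All operators are placed between projectors $\Lambda$ onto free positive-energy states, between which $\al=\cO(\alpha)$. Through order $m\alpha^4$ the atom at rest is described by
\begin{align}
H&=\sum_k(h_k+V_k)+\sum_{j<k}(U_{jk}+B_{jk}),\\
B_{jk}&=-\tfrac12U_{jk}\big[\al_j\cdot\al_k+(\al_j\cdot\bm n_{jk})(\al_k\cdot\bm n_{jk})\big],\notag
\end{align}
where $\bm n_{jk}=(\bm r_j-\bm r_k)/r_{jk}$.

\subsection{Hamiltonian after the kick}

In Coulomb gauge the scalar potential follows the nucleus instantaneously. The vector potential is needed only to first order in $v$. It is that of Eq.~\eqref{eq:LW} plus the gradient of $\frac12\theta(t)\min(t,r)^2\,\bm v\cdot\nabla V$. It vanishes for $t<0$, and for $t>r$ it equals $\frac12V[\bm v+\bm n(\bm n\cdot\bm v)]$.

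In between it is of order $Z\alpha v/r$ and lasts for a time $r$. Its coupling is $\al\cdot\bm\cA$, so switching it on instantly changes the amplitude by $\cO(Z\alpha\,v\,\alpha)=\cO(\alpha^3)$.

In coordinates that translate with the nucleus, the Hamiltonian for $t>0$ is therefore $H_v=H-\bm v\cdot\bm\Pi$, where
\begin{equation}
\bm\Pi=\sum_k\Big\{\bm p_k+\tfrac12V_k\big[\al_k+\bm n_k(\bm n_k\cdot\al_k)\big]\Big\}.
\end{equation}
The state is continuous at $t=0$. The amplitudes are the overlaps of $\Psi_i$ with the eigenstates of $H_v$.

\subsection{Eigenstates of $H_v$}

We claim that
\begin{equation}\label{eq:algebra}
\begin{aligned}
i[H,K_z]&=\Pi_z+\cO(m\alpha^5),\\
i[\Pi_z,K_z]&=H+\cO(m\alpha^4).
\end{aligned}
\end{equation}
The free generator $\frac12\{\bm r,h\}$ commutes with $\Lambda$, as do $h$ and $\bm p$, so commutators with these operators may be taken before projecting. The free terms give $i[h,\frac12\{\bm r,h\}]=\bm p$. The terms linear in $V$ give
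\begin{equation}
-\bm r\,(\al\cdot\nabla V)+\al\cdot\nabla\big(\tfrac12\bm rV\big)=\tfrac12V\big[\al+\bm n(\bm n\cdot\al)\big],
\end{equation}
which completes $\bm\Pi$. In the same way, the terms linear in $U_{jk}$ give
\begin{equation}\label{eq:pair}
\tfrac12U_{jk}\big[\al_j+\al_k+\bm n_{jk}\,\bm n_{jk}\cdot(\al_j+\al_k)\big].
\end{equation}

In the commutator with $B_{jk}$ we need only $\bm K\simeq m\bm X$. Each projected $\al_k$ may be replaced by the symmetrically ordered $\bm p_k/m$ plus a spin term that commutes with $\bm r_k$. The commutator with $mX_z$ therefore replaces $\al_j$ and $\al_k$ in turn by $\bm e$, and the result cancels the $z$ component of Eq.~\eqref{eq:pair}. The remaining terms are either $\cO(m\alpha^5)$ by direct counting or commutators of two projected Coulomb terms. The latter would vanish without the projectors, and with them contain two $\cO(\alpha)$ factors connecting to negative energies, so they are also $\cO(m\alpha^5)$. This gives the first relation.

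For the second, the momentum term in $\Pi_z$ gives
\begin{equation}
\sum_k\frac{\partial K_z}{\partial z_k}=\sum_k\big[h_k+\tfrac12V_k(1-n_{k,z}^2)\big]+\sum_{j<k}U_{jk}.
\end{equation}
The potential term in $\Pi_z$ gives $\sum_k\frac12V_k(1+n_{k,z}^2)$, by the replacement $\al_k\to\bm e$. The sum is $H$ without the Breit interaction, which is $\cO(m\alpha^4)$.

By Eq.~\eqref{eq:algebra}, the $\eta$ derivative of
\begin{equation}
e^{-i\eta K_z}\big(H\cosh\eta-\Pi_z\sinh\eta\big)e^{i\eta K_z}
\end{equation}
is $\cO(m\alpha^5)$. Hence $e^{-i\eta K_z}H_ve^{i\eta K_z}=H/\gamma$ to the accuracy required. The eigenstates of $H_v$ are $e^{i\eta K_z}\Psi_f$, and Eq.~\eqref{eq:expK} follows.

\subsection{Comparison with the Galilean operator}

Since $\Lambda\frac12\{\bm r,h\}\Lambda=\frac12\{\Lambda\bm r\Lambda,\sqrt{p^2+m^2}\}$, we have $\bm K=m\Lambda\bm X\Lambda+\delta\bm K+\cO(\alpha^3)$. With $\eta\simeq v+v^3/3$, the exponent is $\eta K_z=A+A'$, where $A=mv\Lambda X_z\Lambda$ and $A'=v\,\delta K_z+\frac13mv^3X_z$. To first order in $A'$,
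\begin{equation}
e^{-i(A+A')}=e^{-iA/2}\Big[1-i\!\int_{-1/2}^{1/2}\!ds\,e^{isA}A'e^{-isA}\Big]e^{-iA/2}.
\end{equation}
The conjugation shifts $\bm p_k$ to $\bm p_k-sm\bm v$. Averaging over $s$ adds $mv^3X_z/24$ to $A'$, and $\frac13+\frac1{24}=\frac38$.

Finally, the part of $z_k$ that connects positive and negative energies has square $1/(4m^2)$ at leading order. Treating it to second order gives
\begin{equation}
\Lambda e^{-im\bm v\cdot\bm X}\Lambda=e^{-iA}\Big(1-\frac{Nv^2}{8}\Big)+\cO(\alpha^3).
\end{equation}
Combining the last two equations gives Eq.~\eqref{eq:dM}.

\section{Coulomb matrix elements}
\label{app:coulomb}

For one electron, $\delta K_z=\frac12\{z,p^2/2m\}+\frac12zV$. Moving both exponentials in Eq.~\eqref{eq:dM} to the left replaces $\bm p$ by $\bm p-m\bm v/2$ in this operator. On the $1s$ state we may use $p^2/2m\to\varepsilon_{1s}-V$ and $p_z\to i\lambda_0z/r$, together with $\frac12\{z,p^2\}=zp^2-ip_z$. This gives
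\begin{multline}
\delta M_{b,1s}=\Big\langle b\Big|e^{-imvz}\Big[\frac{3v^2}{8}-ivz\Big(\varepsilon_{1s}+\frac{mv^2}{2}\Big)\\
-ivZ\alpha\frac zr-\frac{\lambda_0v^2}{2}\frac{z^2}{r}\Big]\Big|1s\Big\rangle .
\end{multline}
Setting $\varepsilon_{1s}=-mZ^2\alpha^2/2$, $z\to i\partial_q$ and $r\to-\partial_\lambda$ gives Eq.~\eqref{eq:Kshell}.

For a general shell, write $\delta\bm K=\frac12\{\bm r,H_S\}+\frac12Z\alpha\,\bm n$, where $H_S$ is the Schr\"odinger Hamiltonian. The Runge-Lenz vector is $-\frac{i}{2m}[L^2,\bm p]-Z\alpha\,\bm n$. It commutes with $H_S$, so its matrix elements vanish for $\omega\ne0$. With $\langle b|\bm p|a\rangle=im\omega\langle b|\bm r|a\rangle$, this implies
\begin{equation}
Z\alpha\langle b|\bm n|a\rangle=\frac\omega2\big[l_b(l_b+1)-l_a(l_a+1)\big]\langle b|\bm r|a\rangle .
\end{equation}
Inserting this in the term of Eq.~\eqref{eq:dM} linear in $v$ gives Eq.~\eqref{eq:factor}.

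\section{Lowest order in $Z\alpha$}
\label{app:born}

Let $\psi'_b$ be the final-state solution for the moving nucleus. Applying Gauss's theorem outside the cone, with a convergence factor at early times, turns Eq.~\eqref{eq:main} into
\begin{equation}
M_{ba}=-i\int_{t<r}\!d^4x\;\bar\psi'_b\,\gamma_\mu(\cA_u^\mu-\cA_{u'}^\mu)\,\psi_a .
\end{equation}
The integrand is already of order $Z\alpha$. We may therefore replace $\psi'_b$ by a plane wave with spinor $u_p$, and $\psi_a$ by $\psi_a(0)u_0e^{-imt}$, where $u_0$ is a spinor at rest. We normalise $u_p^\dagger u_p=u_0^\dagger u_0=1$.

The potential in the integral, extended by zero inside the cone, is $\cA-\cA_{u'}$. At momentum transfer $\Delta=(\omega,\bm p)$, the transform of $\cA_{u'}$ is supported on $\omega=\bm v\cdot\bm p$. Elsewhere only $\cA$ contributes, and Maxwell's equations give its transform as $4\pi iZ\alpha J^\mu/\Delta^2$, with $\Delta^2=-2m\omega$ and
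\begin{equation}
J^\mu=\frac{u'^\mu}{\Delta\cdot u'}-\frac{u^\mu}{\Delta\cdot u}
=\frac{(\bm v\cdot\bm p/\omega,\;\bm v)}{\omega-\bm v\cdot\bm p}.
\end{equation}
Thus
\begin{equation}\label{eq:bornamp}
M=-\frac{2\pi Z\alpha\,\psi_a(0)}{m\omega}\;\bar u_p\gamma_\mu J^\mu u_0 .
\end{equation}
Since $\Delta\cdot J=0$, the spin-averaged square of the bilinear is $[4m^2(J^0)^2-2m\omega J_\mu J^\mu]/(4mE)$, where $E=m+\omega$. Multiplying by $d^3p/(2\pi)^3$ and summing over orbitals gives Eq.~\eqref{eq:born}.

At first order in $v$, Eq.~\eqref{eq:bornamp} is $M=-G/[2m\omega^3(E+m)]$, where
\begin{equation}
G=4\pi Z\alpha\,\psi_a(0)\sqrt{\frac{E+m}{2E}}\,\big[2m\,\bm v\cdot\bm p-i\omega\,\sg\cdot(\bm p\times\bm v)\big]
\end{equation}
acts between two-component spinors.

The Galilean amplitude at the same order in $Z\alpha$ has two terms. One comes from the high-momentum tail of the bound state and the other from the Coulomb distortion of the final state. With $\bm q=m\bm v$ and $\bm s=\bm p+\bm q$,
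\begin{multline}
M^{\rm G}=-\frac{4\pi Z\alpha\,\psi_a(0)}{s^2}\,u_p^\dagger\Big[\frac{E+\beta m-\al\cdot\bm q}{p^2-q^2}\\
-\frac{m+\beta m+\al\cdot\bm s}{s^2}\Big]u_0 .
\end{multline}
The two terms cancel at $\bm q=0$. Expanding to first order, with $p^2=\omega(E+m)$, gives $M^{\rm G}=-2mG/p^6$. Hence
\begin{equation}
\frac{M}{M^{\rm G}}=\frac{(E+m)^2}{4m^2}=\Big(1+\frac{\omega}{2m}\Big)^2 ,
\end{equation}
whose square is Eq.~\eqref{eq:bornratio}.

\begin{thebibliography}{99}
\bibitem{Migdal} A.~B. Migdal, ZhETF \textbf{9}, 1163 (1939); J. Phys. USSR \textbf{4}, 449 (1941).
\bibitem{Feinberg} E.~L. Feinberg, J. Phys. USSR \textbf{4}, 423 (1941).
\bibitem{Ibe} M.~Ibe, W.~Nakano, Y.~Shoji and K.~Suzuki, JHEP \textbf{03}, 194 (2018), arXiv:1707.07258.
\bibitem{Dolan} M.~J. Dolan, F.~Kahlhoefer and C.~McCabe, Phys. Rev. Lett. \textbf{121}, 101801 (2018), arXiv:1711.09906.
\bibitem{MIGDAL} H.~M. Ara\'ujo et al. (MIGDAL), Astropart. Phys. \textbf{151}, 102853 (2023), arXiv:2207.08284.
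\bibitem{MARVEL} D.~Yi et al. (MARVEL), Nature \textbf{649}, 580 (2026).
\bibitem{Cox26} P.~Cox, M.~J. Dolan, C.~McCabe and H.~M. Quiney, arXiv:2612.14006.
\bibitem{Esposito} A.~Esposito, A.~Messina, M.~Nardecchia, S.~Piacentini and S.~Scacco, arXiv:2612.27371.
\bibitem{Cox22} P.~Cox, M.~J. Dolan, C.~McCabe and H.~M. Quiney, Phys. Rev. D \textbf{107}, 035032 (2023), arXiv:2208.12222.
\bibitem{Talman} J.~D. Talman and A.~M. Frolov, Phys. Rev. A \textbf{73}, 032722 (2006).
\bibitem{Liu} C.-P. Liu, C.-P. Wu, H.-C. Chi and J.-W. Chen, Phys. Rev. D \textbf{102}, 121303 (2020), arXiv:2007.10965.
\bibitem{Li} H.~Li, Z.~Li, N.~Liu, C.-Y. Xing and B.~Zhu, arXiv:2609.23330.
\bibitem{Nellen} S.~Nellen Mondrag\'on, J.~Pradler and M.~Sholapurkar, arXiv:2606.14845.
\bibitem{Derrick} G.~H. Derrick, J. Math. Phys. \textbf{28}, 1327 (1987).
\bibitem{Hafner} D.~H\"afner and J.-P. Nicolas, J. Hyperbolic Differ. Equ. \textbf{8}, 437 (2011).
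\bibitem{Barrabes} C.~Barrab\`es and P.~A. Hogan, arXiv:gr-qc/0012024.
\bibitem{Baltz} A.~J. Baltz, Phys. Rev. Lett. \textbf{78}, 1231 (1997).
\bibitem{Close} F.~E. Close and H.~Osborn, Phys. Rev. D \textbf{2}, 2127 (1970).
\bibitem{Krajcik} R.~A. Krajcik and L.~L. Foldy, Phys. Rev. D \textbf{10}, 1777 (1974).
\bibitem{Amundsen} P.~A. Amundsen, J. Phys. B \textbf{11}, 3197 (1978).
\bibitem{Anholt} R.~Anholt and P.~A. Amundsen, Phys. Rev. A \textbf{25}, 169 (1982).
\bibitem{Knapen} S.~Knapen, J.~Kozaczuk and T.~Lin, Phys. Rev. Lett. \textbf{127}, 081805 (2021), arXiv:2011.09496.
\bibitem{Liang} Z.-L. Liang, C.~Mo, F.~Zheng and P.~Zhang, Phys. Rev. D \textbf{104}, 056009 (2021), arXiv:2011.13352.
\bibitem{Hnizdo} V.~Hnizdo and G.~Vaman, arXiv:2311.17652.
\bibitem{Nordsieck} A.~Nordsieck, Phys. Rev. \textbf{93}, 785 (1954).
\bibitem{Dancoff} S.~M. Dancoff and P.~Morrison, Phys. Rev. \textbf{55}, 122 (1939).
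\bibitem{OConnell} R.~F. O'Connell and C.~O. Carroll, Phys. Rev. \textbf{138}, B1042 (1965).
\bibitem{Hager} R.~S. Hager and E.~C. Seltzer, Nucl. Data A \textbf{4}, 1 (1968).
\bibitem{BrIcc} T.~Kib\'edi et al., Nucl. Instrum. Meth. A \textbf{589}, 202 (2008).
\end{thebibliography}

\end{document}
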